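\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\da}{{\downarrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Monotone Approximation of Probability Spaces]{Monotone Approximation of Ordered Probability Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open normal cone in a Banach space $V$, metrized by the Thompson metric. Lawson showed that two stochastically ordered integrable probability measures on $\Omega$ are Wasserstein limits of ordered uniform measures of finite support. Our main result determines when all measures can be approximated at once. The identity of $\Pro^p(\Omega)$ is a pointwise limit of monotone maps into the finitely supported measures if and only if $V$ has the positive approximation property, and uniform measures can be used if and only if $\dim V=1$. Thus such maps exist for matrix cones and nuclear $C^*$-algebras, but not for $B(\ell^2)$. We also give the theorem for pairs a sharp quantitative form. For each $n$, requiring the uniform $n$-point approximations to be ordered at most doubles the best possible error, and the factor $2$ cannot be lowered. On every cone, arbitrary finite families of measures can be approximated with their order relations intact and at the optimal rate.
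\end{abstract}
\maketitle

\section{Introduction}
A closed partial order on a metric space $M$ induces the stochastic order on the Wasserstein space $\Pro^1(M)$. In \cite[Theorem 4.8]{La} J.~Lawson proved that a pair $\mu\le\nu$ in $\Pro^1(M)$ is a limit of pairs $\mu_n\le\nu_n$ of uniform finitely supported measures, provided that $M$ has a neighborhood basis of order intervals and is exhausted by order intervals of controlled growth. These hypotheses hold for an open normal cone $\Omega$ with the Thompson metric, and he deduced the monotonicity of the Karcher barycenter. T.~Fritz and P.~Perrone \cite[Proposition 3.3.1]{FP} later obtained the same approximation for tight measures on any ordered metric space. Both theorems treat one pair at a time, and neither relates the error to the number of atoms.

In this paper we remove both limitations. We begin with pairs and give a necessary and sufficient condition for order approximability. It holds in the settings of \cite{La} and \cite{FP}, though not for every pair $\mu\le\nu$. Whenever it holds, the best ordered approximation by uniform $n$-point measures has at most twice the error of the best unordered one (Theorem \ref{T:pair}). The factor $2$ is optimal for every $n$ and every exponent $p$, even among finite-dimensional cones. On cones a bound of the same type holds for every finite family of measures (Theorem \ref{T:family}).

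Our main result, Theorem \ref{T:main}, concerns the whole ordered space $\Pro^p(\Omega)$. We ask for monotone maps $T_\alpha$ such that $T_\alpha\mu$ is finitely supported and converges to $\mu$ for every $\mu$. We assume no continuity or measurability of $T_\alpha$, and the number and position of the atoms may depend on $\mu$. Nevertheless the answer is a linear condition: the maps exist exactly when the identity of the ambient Banach space is a pointwise limit of positive operators of finite rank. This distinguishes two basic examples in the theory of operator means, since it holds for positive definite matrices and fails for positive operators on $\ell^2$. We show further that outside dimension one the measures $T_\alpha\mu$ cannot all be uniform.

In related work F.~Hiai, Lawson and Y.~Lim \cite{HLL} and Fritz \cite{Fr} developed the basic theory of the stochastic order, and J.~Chevallier \cite{Ch} found rates for uniform approximation in the absence of an order. The closest precedents for our main result come from domain theory. Y.~Chen, H.~Kou and Z.~Lyu \cite{CKL} construct monotone finite kernels on ordered polytopes by interior contraction and randomized grid rounding, and Lemma \ref{L:round} below uses the same device. It is also known, from work initiated by these authors, that the order of a non-simplicial finite-dimensional cone admits no monotone approximation of the identity by maps of finite range; see \cite[Section 4]{HLZZ} and \cite{Ab}. Our negative results allow maps of infinite range with moving atoms. The idea of extracting linear approximations from nonlinear ones is familiar from the work of G.~Godefroy and N.~Kalton \cite{GK} on Lipschitz maps.

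\section{Preliminaries}
Throughout, $1\le p<\infty$ is fixed. As in \cite{La}, $\Pro(M)$ is the set of Borel probability measures on the metric space $M$ whose support has measure $1$. The support is separable, so these measures are tight when $M$ is complete. The measures of finite $p$-th moment form the space $\Pro^p(M)$, with Wasserstein metric $d_p^W$. We write $\mu(f)$ for $\int f\,d\mu$ and $A^\ve$ for the open $\ve$-neighborhood of $A$.

Let $\Pro_f(M)$ consist of the finitely supported probability measures, and $\Pro_{0,n}(M)$ of those of the form $\frac1n\sum_{i=1}^n\delta_{x_i}$, with repetitions allowed. The members of $\Pro_0(M)=\bigcup_n\Pro_{0,n}(M)$ are called \emph{uniform}. For $\mu\in\Pro^p(M)$ set
$$e_n(\mu)=\inf\{d_p^W(\mu,\mu'):\mu'\in\Pro_{0,n}(M)\}.$$
Since $\Pro_f(M)$ is dense in $\Pro^p(M)$, rounding the weights shows that $e_n(\mu)\to0$.

An \emph{ordered metric space} is a metric space with a partial order whose graph is closed. In such a space $\da K=\{x:x\le y\text{ for some }y\in K\}$ is closed for compact $K$. The \emph{stochastic order} $\mu\le\nu$ means that $\mu(U)\le\nu(U)$ for all open upper sets $U$, or equivalently that $\mu(L)\ge\nu(L)$ for all closed lower sets $L$. \emph{Monotone} always means order preserving.

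We use Strassen's theorem \cite[Theorem 11]{St} in the following form, in which inner regularity has been used to pass to compact sets.

\begin{theorem}\label{T:Strassen}
Let $\mu,\nu$ be Borel probability measures on Polish spaces $S,S'$ and let $R\subseteq S\times S'$ be closed. Suppose that $\mu(A)+\nu(B)\le1$ whenever $A,B$ are compact and $A\times B$ misses $R$. Then $\mu$ and $\nu$ have a coupling concentrated on $R$.
\end{theorem}

\begin{remark}\label{R:coupling}
Let $M$ be complete and $\mu\le\nu$. If $A,B$ are compact and $A$ misses $\da B$, then $\nu(B)\le\mu(\da B)\le1-\mu(A)$. So there are random points $X\le Y$ with laws $\mu,\nu$, and $\mu(f)\le\nu(f)$ for all bounded monotone Borel functions $f$. The stochastic order on $\Pro(M)$ is also antisymmetric \cite{Fr}.
\end{remark}

By a \emph{label} we mean a random variable uniformly distributed on $\{1,\dots,n\}$.

\begin{lemma}\label{L:label}
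{\rm(i)} Suppose $X$ has law $\mu$ and $d_p^W(\mu,\frac1n\sum_i\delta_{a_i})<\eta$. On an extension of the probability space there is a label $I$ with $\E\,d(X,a_I)^p<\eta^p$.

{\rm(ii)} For any two labels $I,J$ on one probability space and any real matrix $(c_{ij})$, some permutation $\sigma$ satisfies $\frac1n\sum_ic_{i\sigma(i)}\le\E\,c_{IJ}$.
\end{lemma}

\begin{proof}
(i) A suitable coupling splits $\mu$ into measures $\mu_i$ of mass $1/n$ with $\sum_i\int d(x,a_i)^p\,d\mu_i<\eta^p$. Choose $I=i$ with conditional probability $(d\mu_i/d\mu)(X)$.

(ii) The matrix with entries $n\Pr(I=i,J=j)$ is doubly stochastic. By Birkhoff's theorem it is an average of permutation matrices.
\end{proof}

\section{Approximation of Ordered Pairs}
\emph{In this section $M$ is an ordered metric space, which need not be complete.} For $\mu,\nu\in\Pro^p(M)$ we put
$$e_n^{\le}(\mu,\nu)=\inf\big(d_p^W(\mu,\mu')^p+d_p^W(\nu,\nu')^p\big)^{1/p},$$
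the infimum being over all $\mu'\le\nu'$ in $\Pro_{0,n}(M)$. Without the constraint $\mu'\le\nu'$ the infimum is $e_n(\mu,\nu):=(e_n(\mu)^p+e_n(\nu)^p)^{1/p}$.

\begin{definition}
The pair $(\mu,\nu)$ satisfies the \emph{Hall condition} if for all Borel sets $A,B$ with $\mu(A)+\nu(B)>1$ and all $\ve>0$ there are $x\in A^\ve$ and $y\in B^\ve$ with $x\le y$.
\end{definition}

\begin{lemma}\label{L:Hall}
A pair $\mu\le\nu$ in $\Pro(M)$ satisfies the Hall condition in each of the following cases:
\begin{itemize}
\item[(a)] $\nu$ is tight;
\item[(b)] for every $y\in M$ there are points $w$ arbitrarily near $y$ with $y\in\Int\da w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu(A)+\nu(B)>1$ and $\ve>0$. There is a compact $K\subseteq B^\ve$ with $\nu(\da K)>1-\mu(A)$. In case (a) we can take $K\subseteq B$. In case (b) countably many sets $\Int\da w$ with $w\in B^\ve$ cover the separable set $B\cap\supp\nu$, and we let $K$ consist of a sufficiently large finite number of these $w$. Now $\mu(\da K)\ge\nu(\da K)>1-\mu(A)$, so $\da K$ meets $A$.
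\end{proof}

Case (a) includes the setting of \cite{FP}. Case (b) holds if there is a neighborhood basis of order intervals, so it includes the setting of \cite{La}.

\begin{theorem}\label{T:pair}
For $\mu,\nu\in\Pro^p(M)$ the following are equivalent.
\begin{itemize}
\item[(1)] There are $\mu_n\le\nu_n$ in $\Pro_0(M)$ with $\mu_n\to\mu$ and $\nu_n\to\nu$ for $d_p^W$.
\item[(2)] The pair $(\mu,\nu)$ satisfies the Hall condition.
\item[(3)] For every $n$ we have $e_n^{\le}(\mu,\nu)\le2\,e_n(\mu,\nu)$.
\end{itemize}
In particular {\rm(3)} holds for $\mu\le\nu$ in both cases of Lemma \ref{L:Hall}.
\end{theorem}

\begin{proof}
($1\Rightarrow2$) Let $\mu(A)+\nu(B)>1$. By weak convergence $\mu_n(A^\ve)+\nu_n(B^\ve)>1$ for some $n$. The finite set $K=B^\ve\cap\supp\nu_n$ satisfies $\mu_n(\da K)\ge\nu_n(K)>1-\mu_n(A^\ve)$, so $\da K$ meets $A^\ve$.

($2\Rightarrow3$) Let $R$ be the closure of the graph of the order in $\widehat M\times\widehat M$, where $\widehat M$ is the completion, and regard $\mu,\nu$ as measures on $\widehat M$. Suppose $A,B\subseteq\widehat M$ are compact and $A\times B$ misses $R$. Then so does $A^{2\ve}\times B^{2\ve}$ for small $\ve$, and the Hall condition for $A^\ve\cap M$ and $B^\ve\cap M$ gives $\mu(A)+\nu(B)\le1$. Theorem \ref{T:Strassen}, applied to the supports in $\widehat M$, provides a random point $(X,Y)$ of $R$ with marginals $\mu,\nu$.

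Let $\eta>e_n(\mu,\nu)$. By Lemma \ref{L:label}(i) there are points $a_i,b_j\in M$ and labels $I,J$ such that
$$\E\big[d(X,a_I)^p+d(Y,b_J)^p\big]<\eta^p.$$
Define $c_{ij}=\inf\{d(x,a_i)^p+d(y,b_j)^p:x\le y\text{ in }M\}$. The infimum is unchanged when taken over $R$, so $\E\,c_{IJ}<\eta^p$. By Lemma \ref{L:label}(ii) there are a permutation $\sigma$ and points $x_i\le y_i$ of $M$ with
$$\frac1n\sum_{i=1}^n\big[d(x_i,a_i)^p+d(y_i,b_{\sigma(i)})^p\big]<\eta^p.$$
Then $\mu'=\frac1n\sum\delta_{x_i}\le\nu'=\frac1n\sum\delta_{y_i}$. In the $\ell^p$-product metric, both $(\mu,\nu)$ and $(\mu',\nu')$ lie within $\eta$ of $(\frac1n\sum\delta_{a_i},\frac1n\sum\delta_{b_j})$. Hence $e_n^\le(\mu,\nu)\le2\eta$.

($3\Rightarrow1$) This follows from $e_n(\mu,\nu)\to0$.
\end{proof}

The relation $\mu\le\nu$ alone does not imply these conditions.

\begin{example}
Partition $[0,1]$ into sets $S_0,S_2$, each of outer Lebesgue measure $1$, and let $S_1=[0,1]$. On $M=\bigcup_{i=0}^2S_i\times\{i\}\subseteq\R^2$ declare $(t,i)<(t,i+1)$ whenever both points lie in $M$. As $S_0\cap S_2=\emptyset$, this defines a closed partial order. Let $\mu_i$ be the trace of Lebesgue measure on $S_i\times\{i\}$. If an open upper set $U$ has sections $U_i\subseteq S_i$, then $U_0\subseteq U_1$ and $U_1\cap S_2\subseteq U_2$. Therefore $\mu_0\le\mu_1\le\mu_2$. But no point of level $0$ lies below a point of level $2$, so $(\mu_0,\mu_2)$ violates the Hall condition.
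\end{example}

\section{The Thompson Metric}
From now on $\Omega$ is a nonempty open convex cone in a real Banach space $V\ne\{0\}$, and $\overline\Omega$ is a pointed normal cone which orders $V$. We fix $u\in\Omega$ and use the equivalent norm $\|x\|=\inf\{\lambda>0:-\lambda u\le x\le\lambda u\}$. The Thompson metric
$$d(x,y)=\inf\{r\ge0:e^{-r}x\le y\le e^rx\}$$
is complete and induces the norm topology on $\Omega$; see \cite[Section 5]{La}. A \emph{state} is a positive linear functional $\psi$ with $\psi(u)=1$. The states determine the order, and they span $V^*$.

We first show that the constant of Theorem \ref{T:pair} is optimal in this setting.

\begin{proposition}\label{P:sharp}
For every $n$, $p$ and $\ve>0$ there are a finite-dimensional cone $\Omega$ and $\mu\le\nu$ in $\Pro_0(\Omega)$ such that $e_n^\le(\mu,\nu)>(2-\ve)\,e_n(\mu,\nu)$.
\end{proposition}

\begin{proof}
Let $m>25n$, and let $S$ be the polytope of all $(s,t,c)$ with $s,t\in[-1,1]^m$ and $\max_i(s_i-t_i)\le c\le m+2$. Let $V$ consist of the affine functions on $S$ and $\Omega$ of the strictly positive ones, with $u=1$. The functions $x_i=s_i$ and $y_i=t_i+c$ satisfy $x_i\le y_i$. Write $f_i,f^i,f_c$ for the coefficients of $s_i,t_i,c$ in $f\in V$. Since $S$ contains $[-1,1]^{2m}\times[2,m+2]$,
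\begin{equation}\label{E:coef}
\sum_i(|f_i|+|f^i|)+\frac m2|f_c|\le\|f\|.
\end{equation}

Suppose $f\le g$, and put $h=g-c$. At the point $z=(-\mathbf1,\mathbf1,-2)$ of $S$ we have $h(z)\ge f(z)+2$. Evaluate $s_i-f$ at the point obtained from $z$ by setting $s_i=1$, $c=2$, and evaluate $h-t_k$ at the point obtained from $z$ by setting $t_k=-1$, $c=2$. Adding the results gives
$$\|x_i-f\|+\|y_k-g\|\ge4-2|f_i|-2|h^k|-4|f_c|-4|h_c|.$$
Let $\rho(x,y)=\min\{\|x-y\|,4\}$. There are $a_i,b_k\ge0$, depending on $f,g$, with $\sum a_i\le10$, $\sum b_k\le10$ and
\begin{equation}\label{E:four}
\rho(x_i,f)+\rho(y_k,g)\ge4-a_i-b_k-80/m\quad\text{for all }i,k.
\end{equation}
Indeed, this follows from (\ref{E:coef}) if $\|f\|,\|h\|\le5$, and otherwise one term on the left equals $4$.

For small $\lambda>0$ let $\mu=\frac1m\sum\delta_{1+\lambda x_i}$ and $\nu=\frac1m\sum\delta_{1+\lambda y_i}$. Comparison with the point masses at $1$ and $1+\lambda c$ gives $e_n(\mu,\nu)\le2^{1/p}\lambda(1+o(1))$ as $\lambda\to0$. On the other hand, the inequality $\|a-b\|\le(e^{d(a,b)}-1)\|a\|$ shows that
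$$d(1+\lambda x,1+\lambda f)\ge(1-o(1))\lambda\rho(x,f)$$
for $x\in\{x_i,y_k\}$, uniformly over all $f$ with $1+\lambda f\in\Omega$.

The atoms of any $\mu'\le\nu'$ in $\Pro_{0,n}(\Omega)$ can be arranged in $n$ ordered pairs \cite[Section 3.2]{FP}, and (\ref{E:four}) applies to each pair. A coupling sends mass at most $1/m$ from a given atom of $\mu$ or $\nu$ to a given pair. Hence
$$d_1^W(\mu,\mu')+d_1^W(\nu,\nu')\ge(1-o(1))\lambda\Big(4-\frac{20n}m-\frac{80}m\Big).$$
Thus $e_n^\le(\mu,\nu)\ge2^{1/p}\lambda(1-o(1))(2-50n/m)$. It remains to take $m$ large and then $\lambda$ small.
\end{proof}

Scalar multiplication allows us to treat more than two measures, whatever the pattern of order relations among them.

\begin{theorem}\label{T:family}
Let $\mu_1,\dots,\mu_k\in\Pro^p(\Omega)$ and $\eta>\max_je_n(\mu_j)$. There are $\mu_1',\dots,\mu_k'\in\Pro_{0,n}(\Omega)$ such that $d_p^W(\mu_j,\mu_j')\le(2^k-1)\eta$ for all $j$, and $\mu_i'\le\mu_j'$ whenever $\mu_i\le\mu_j$.
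\end{theorem}

\begin{proof}
We may assume the measures are distinct and numbered so that $\mu_i\le\mu_j$ implies $i\le j$. Choose $\frac1n\sum_l\delta_{a^j_l}$ at distance less than $\eta$ from $\mu_j$. Let $\rho(a,b)$ be the least $r\ge0$ with $a\le e^rb$, and note that $\rho(a,b)\le d(a,x)+d(y,b)$ if $x\le y$. For $i<j$ with $\mu_i\le\mu_j$, Remark \ref{R:coupling} and Lemma \ref{L:label} therefore yield a permutation $\sigma_{ij}$ with
$$\frac1n\sum_l\rho\big(a^i_{\sigma_{ij}(l)},a^j_l\big)^p\le(2\eta)^p.$$
Define recursively
$$t^j_l=\max\big\{t^i_{\sigma_{ij}(l)}+\rho\big(a^i_{\sigma_{ij}(l)},a^j_l\big):i<j,\ \mu_i\le\mu_j\big\},$$
with $\max\emptyset=0$, and let $\mu_j'$ have the atoms $\exp(t^j_l)\,a^j_l$. The permutation $\sigma_{ij}$ shows that $\mu_i'\le\mu_j'$. In the normalized $\ell^p$-norm, $\|t^j\|_p\le\sum_{i<j}(\|t^i\|_p+2\eta)$. By induction $\|t^j\|_p\le(2^j-2)\eta$, and $d_p^W(\mu_j,\mu_j')\le\eta+\|t^j\|_p$.
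\end{proof}

\begin{remark}
Suppose $p<N=\dim V<\infty$. For measures supported in a fixed order interval of $\Omega$ we have $e_n(\mu)\le Cn^{-1/N}$. This is \cite[Theorem 3.3]{Ch} for a Euclidean metric; one projects the atoms onto the interval, where the two metrics are Lipschitz equivalent. Thus the rate $n^{-1/N}$, which is optimal for measures with a density, can be achieved for a finite family without losing any order relation.
\end{remark}

\section{Differentiating Monotone Families of Measures}\label{S:diff}
In this section we describe the derivative of an arbitrary monotone family of finitely supported measures. It has three sources: jumps, motion of the atoms, and transfer of mass between atoms. The last is described by the following notion.

\begin{definition}
Let $P$ be a finite poset and $E$ a vector space with a positive cone. A \emph{$P$-flow} on $E$ is a family $(\ell_j)_{j\in P}$ of linear functionals such that $\sum_{j\in P}\ell_j=0$ and $\sum_{j\in U}\ell_j$ is positive for each upper set $U\subseteq P$.
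\end{definition}

If $f:P\to\R$ is monotone, it is a constant plus a nonnegative combination of indicators of upper sets, so $\sum_jf(j)\ell_j$ is positive.

Let $Q=[0,3]^{\mathbb N}$ with the coordinatewise order, and put $g(y)=\sum_k2^{-k}y_k$. For rationals $a<b$ fix a smooth nondecreasing function $\chi_{a,b}$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$. Let $\HH$ be the unital algebra of functions on $Q$ generated by all $y_k$ and $\chi_{a,b}(y_k)$. It has countable dimension and is dense in $C(Q)$. For each $f\in\HH$ there is $C$ such that $Cg\pm f$ are monotone.

Let $W$ be a Banach space with open unit ball $D$, preordered by a convex cone $W_+$. Let $W_0$ be a subspace of at most countable dimension that meets $\Int W_+$. Choose a linear basis $z_1,z_2,\dots$ of $W_0$ in $\Int W_+$ with $\sum\|z_k\|<1$. Let $X=\prod_k(0,1)$, with one factor for each $z_k$ and with product Lebesgue measure $dt$. We regard functions on $D$ as functions on $X$ by means of $t\mapsto\sum t_kz_k$, and we identify $\xi\in W_0$ with its coordinate vector. A \emph{test function for $\xi$} is a function $\varphi\in C_c^1((0,1)^N)$ of the first $N$ coordinates, for any $N$ such that $\xi$ lies in the span of $z_1,\dots,z_N$.

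\begin{lemma}\label{L:diff}
Let $\theta\mapsto\nu_\theta$ be a monotone map from $D$ to $\Pro_f(Q)$. There are a finite Borel measure $\omega$ on $X$ and bilinear forms $B_t$ on $W_0\times\HH$ such that
\begin{equation}\label{E:parts}
\int_X\varphi(t)B_t(\xi,f)\,d\omega(t)=-\int_X\nu_t(f)\,\partial_\xi\varphi(t)\,dt
\end{equation}
for all $\xi,f$ and all test functions $\varphi$ for $\xi$, and such that for $\omega$-almost every $t$ one of the following holds.
\begin{itemize}
\item[(a)] $B_t(\xi,f)=n(\xi)\eta(f)$, where $n$ is a positive functional on $W_0$ and $\eta$ is linear and nonnegative on monotone functions.
\item[(b)] With $P=\supp\nu_t$, there are a $P$-flow $\ell$ and positive functionals $n_{b,k}$ on $W_0$ such that
$$B_t(\xi,f)=\sum_{b\in P}\ell_b(\xi)f(b)+\sum_{b\in P}\sum_kn_{b,k}(\xi)\,\partial_kf(b).$$
\end{itemize}
If every $\nu_\theta$ has rational weights, then $\ell=0$ in {\rm(b)}.
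\end{lemma}

\begin{proof}
\emph{Step 1}. For $\xi\in\Int W_+$ the weak limits $\nu_\theta^\pm=\lim_{h\downarrow0}\nu_{\theta\pm h\xi}$ exist, because each member of $\HH$ is a difference of monotone continuous functions. For monotone continuous $f$ we have
$$\nu_\theta^+(f)=\inf\{\nu_{\theta'}(f):\theta'\in D\cap(\theta+\Int W_+)\}.$$
So $\nu^+_\theta$ is independent of $\xi$, and $\nu_\theta^+(f)$ is upper semicontinuous in $\theta$. The dual statements hold for $\nu^-$. In particular $\theta\mapsto\nu_\theta^\pm$ are Borel maps.

Call $\theta$ \emph{regular} if $\nu_\theta^+(g)=\nu_\theta^-(g)$. Using $Cg\pm f$ we see that then $\nu^+_\theta=\nu_\theta=\nu_\theta^-$. On a line with direction in $\Int W_+$ all but countably many points are regular. Thus $\nu_t=\nu_t^+$ for $dt$-almost every $t$, and the right side of (\ref{E:parts}) is defined.

The \emph{type} of a regular $\theta$ is the number of atoms of $\nu_\theta$. In the case that all weights are rational, we include the unordered list of weights in the type. There are countably many types. Each occurs on a Borel set, since the measures with at most $N$ atoms form a compact set, as do the measures $\sum_{j\le N}w_j\delta_{b_j}$ with prescribed $w_j$.

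\emph{Step 2}. Let $\xi\in W_0\cap\Int W_+$ and $f\in\HH+\R g$. On each line in $X$ with direction $\xi$, the function $\nu^+_t(f)$ is right continuous, and its variation is bounded independently of the line. Integrating the resulting Stieltjes measures over these lines gives a finite signed Borel measure $\omega_{\xi,f}$ on $X$. By Fubini's theorem and integration by parts, $\int\varphi\,d\omega_{\xi,f}$ is the right side of (\ref{E:parts}). Test functions determine measures on $X$, so $\omega_{\xi,f}$ extends bilinearly to all $\xi\in W_0$.

Put $\omega=\omega_{z_1,g}$. For interior $\xi$ we have $|\omega_{\xi,f}|\le C\omega_{\xi,g}$. Moreover $\omega_{\xi,g}$ and $\omega$ are bounded by multiples of each other, since $Cz_1-\xi$ and $C\xi-z_1$ are interior for large $C$. We choose densities $B_t(\xi,f)=d\omega_{\xi,f}/d\omega$ on bases and extend them bilinearly. This gives (\ref{E:parts}).

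Call $\xi\in W_0\cap\Int W_+$ \emph{rational} if its coordinates are rational. We claim that for $\omega$-almost every $t$ the following hold for all rational $\xi$.
\begin{itemize}
\item[(i)] $B_t(\xi,g)>0$, and for all $f\in\HH$
$$\frac{B_t(\xi,f)}{B_t(\xi,g)}=\lim_{h\downarrow0}\frac{(\nu^+_{t+h\xi}-\nu^-_t)(f)}{(\nu^+_{t+h\xi}-\nu^-_t)(g)},$$
the denominators being positive.
\item[(ii)] If $t$ is regular, there are $h_l\downarrow0$ such that each $t+h_l\xi$ is regular and has the type of $t$.
\end{itemize}
By countability we may fix $\xi$ and $f$, and we may replace $\omega$ by $\omega_{\xi,g}$. Assertion (i) is then the differentiation theorem for Stieltjes measures on each line. (Along a line $\nu^\pm(f)$ is a Lipschitz function of $\nu^\pm(g)$, so the ordinary Lebesgue theorem suffices.) The points where (ii) fails form a coanalytic, hence universally measurable, set. This set meets each line in a countable set, since a subset of $\R$ has only countably many points isolated from the right. Regular points are not atoms of the Stieltjes measure, so the set is null. This proves the claim, and we fix such a point $t$.

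\emph{Step 3}. If $t$ is not regular, (i) gives (a) with $n=B_t(\cdot,g)$ and $\eta$ a positive multiple of $\nu_t^+-\nu_t^-$. Here and below, linear identities and positivity need only be checked for rational $\xi$. Indeed, these span $W_0$, and every member of $W_0\cap W_+$ is a limit of them within a finite-dimensional subspace.

Suppose $t$ is regular, and write $\nu_t=\sum_{b\in P}w_b\delta_b$ with $w_b>0$. Choose $\chi_b\in\HH$ equal to $1$ near $b$ and to $0$ near the other points of $P$. Define linear functionals
$$\ell_b(\xi)=B_t(\xi,\chi_b),\qquad n_{b,k}(\xi)=B_t\big(\xi,(y_k-b_k)\chi_b\big).$$
Fix a rational $\xi$ and let $\nu^l=\nu_{t+h_l\xi}$ be as in (ii). These measures converge to $\nu_t$ and have as many atoms as $\nu_t$. So we can write $\nu^l=\sum_bw^l_b\delta_{b^l}$ with $b^l\to b$ and $w_b^l\to w_b$. By (i) there are $c_l>0$ with $B_t(\xi,f)=\lim_lc_l(\nu^l-\nu_t)(f)$ for all $f\in\HH$. In particular
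\begin{equation}\label{E:lim}
\ell_b(\xi)=\lim_lc_l(w_b^l-w_b),\qquad n_{b,k}(\xi)=\lim_lc_lw_b^l(b^l_k-b_k).
\end{equation}
Now
$$(\nu^l-\nu_t)(f)=\sum_b(w^l_b-w_b)f(b)+\sum_bw_b^l\big(f(b^l)-f(b)\big),$$
and $f$ is a smooth function of finitely many coordinates. Taylor's formula and (\ref{E:lim}) give the identity in (b). In the case of rational weights, $w^l$ is a permutation of $w$ converging to $w$. So it eventually equals $w$, and $\ell=0$.

It remains to check positivity. Since $\nu_t\le\nu^l$, there is a coupling in which the mass $\pi^l_{ab}$ sent from $a$ to $b^l$ vanishes unless $a\le b^l$. For large $l$ this forces $a\le b$, as the order is closed. Hence $\sum_{b\in U}(w^l_b-w_b)\ge0$ for upper sets $U\subseteq P$, with equality for $U=P$, and $\ell$ is a flow. Moreover
$$\sum_{a,b}\pi^l_{ab}\big(g(b)-g(a)\big)=\sum_b(w_b^l-w_b)g(b)\to0.$$
As $g$ is strictly monotone, $\pi^l_{ab}\to0$ for $a\ne b$, and so $\pi^l_{bb}\to w_b>0$. Thus $b\le b^l$ for large $l$, and $n_{b,k}(\xi)\ge0$ by (\ref{E:lim}).
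\end{proof}

\section{Approximating All Measures at Once}
\begin{definition}
The ordered space $V$ has the \emph{positive approximation property} if its identity is the pointwise norm limit of a net of positive linear operators of finite rank.
\end{definition}

A positive operator satisfies $\|L\|=\|Lu\|$. So such a net is eventually bounded and converges uniformly on compact sets.

For $R>0$ define $r_R:\Omega\to[e^{-R}u,e^Ru]$ as follows. Put $r_R(x)=e^Ru$ if $x\not\le e^Ru$, put $r_R(x)=e^{-R}u$ if $x\le e^Ru$ and $x\not\ge e^{-R}u$, and put $r_R(x)=x$ otherwise. This is a monotone Borel retraction, and $d(r_R(x),u)\le d(x,u)$.

The next lemma turns a finite rank operator into a monotone kernel. It uses randomized rounding, as in \cite{CKL}.

\begin{lemma}\label{L:round}
Let $L$ be a positive finite rank operator with $Lu\in\Omega$, and let $R,\ve>0$. There are a finite set $F\subseteq\Omega$ and a monotone Borel map $\kappa:\Omega\to\Pro(F)$ such that $\kappa(x)$ is supported within distance $\ve$ of $Lr_R(x)$ for every $x$.
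\end{lemma}

\begin{proof}
Identify $E=L(V)$ with $\R^N$, and let $C=E\cap\overline\Omega$, a closed pointed cone with $Lu$ in its interior. The closure $Z$ of $Lr_R(\Omega)$ is a compact subset of $E\cap\Omega$. Take a functional $\phi$ on $E$ that is strictly positive on $C\setminus\{0\}$, and put $Az=z+\delta\phi(z)Lu$ with $\delta>0$. Then $A$ maps the compact base $C\cap\{\phi=1\}$ into the interior of $C$. We cover the image by finitely many simplices with rational vertices in $C$ and clear denominators. This gives $c_1,\dots,c_m\in C\cap\mathbb Z^N$ with $A(C)\subseteq\sum_i\R_+c_i$.

Let $U_1,\dots,U_m$ be independent and uniform on $[0,1)$. For $h>0$ and $z\in Z$ set
$$Y(z)=h\Big\lfloor h^{-1}Az+\sum_iU_ic_i\Big\rfloor,$$
with the integer part taken coordinatewise. If first $\delta$ and then $h$ is small, all values of $Y(z)$ lie in $\Omega$ and within distance $\ve$ of $z$. As $Z$ is bounded, they lie in a finite set $F$ independent of $z$.

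Suppose $z\le z'$, so that $h^{-1}A(z'-z)=\sum t_ic_i$ with $t_i\ge0$. Write $U_i+t_i=U_i'+N_i$, where $U_i'\in[0,1)$ and $N_i$ is a nonnegative integer. The $U_i'$ are again independent and uniform, and
$$Y(z')=h\Big\lfloor h^{-1}Az+\sum_iU_i'c_i\Big\rfloor+h\sum_iN_ic_i.$$
The first term has the law of $Y(z)$ and the second lies in $C$. So the law of $Y(z)$ is monotone in $z$, and we let $\kappa(x)$ be the law of $Y(Lr_R(x))$.
\end{proof}

For the converse direction we reduce an inequality about finite rank operators to countably many vectors and states. This allows us to apply Lemma \ref{L:diff} even if $V$ is not separable.

\begin{lemma}\label{L:count}
Let $v_1,\dots,v_m\in V$ and let $\psi_1,\dots,\psi_m$ be states such that $\sum_i\psi_i(Lv_i)\ge0$ for all positive finite rank operators $L$. There are a subspace $V_0$ of at most countable dimension containing $u,v_1,\dots,v_m$ and a countable set $\Psi$ of states with the following property. If $\ell$ is a $P$-flow on $V_0$, and $b\in V^P$ is such that $j\mapsto\psi(b_j)$ is monotone for each $\psi\in\Psi$, then
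$$\sum_{i=1}^m\sum_{j\in P}\ell_j(v_i)\psi_i(b_j)\ge0.$$
\end{lemma}

\begin{proof}
There are countably many finite posets up to isomorphism, and the property survives enlargement of $V_0$ and $\Psi$. So we may fix $P$. By scaling we consider only flows with $\sum_{j\in U}\ell_j(u)\le1$ for all upper sets $U$. Each $\ell_j$ is a difference of two such sums, so $|\ell_j(x)|\le2\|x\|$.

For a subspace $E$ containing $u$ and the $v_i$, let $A(E)$ be the set of matrices $(\ell_j(v_i))$ arising from such flows on $E$. It decreases as $E$ grows. By Tychonoff's theorem, applied to $\prod_{j\in P,\,x\in V}[-2\|x\|,2\|x\|]$, each $A(E)$ is compact and $A(V)$ is the intersection of the $A(E)$ with $E$ finite-dimensional. Since these are closed subsets of a Euclidean space, countably many $E$ give the same intersection. Their span $V_0$ satisfies $A(V_0)=A(V)$.

For $c\in A(V)$ put $\Gamma_c(b)=\sum_{i,j}c_{ij}\psi_i(b_j)$. If $\ell$ is a flow on $V$ and $b:P\to V$ is monotone, testing against states shows that $x\mapsto\sum_j\ell_j(x)b_j$ is a positive finite rank operator. Hence $\Gamma_c(b)\ge0$ for monotone $b$. It follows that $\Gamma_c$ vanishes on the kernel of the map $b\mapsto(b_k-b_j)_{j<k}$ and induces a positive functional on its range. The range contains an order unit of the product of copies of $V$, obtained from $b_j=f(j)u$ with $f$ strictly monotone. By the M.~Riesz extension theorem there are positive functionals $\phi_{jk}$ on $V$ with
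$$\Gamma_c(b)=\sum_{j<k}\phi_{jk}(b_k-b_j).$$
Let $\Psi$ consist of the normalizations of the nonzero $\phi_{jk}$, as $c$ runs through a countable dense subset of $A(V)$. For $b$ as in the statement, $\Gamma_c(b)\ge0$ for these $c$, and hence for all $c\in A(V)=A(V_0)$.
\end{proof}

\begin{proposition}\label{P:obstruct}
Suppose $\dim V\ge2$ and let $J=[u/2,3u/2]$. Let $T_\alpha:\Pro(J)\to\Pro_f(\Omega)$ be a net of monotone maps such that $T_\alpha\mu\to\mu$ weakly for every $\mu$. Then $V$ has the positive approximation property, and the $T_\alpha$ do not all take their values in $\Pro_0(\Omega)$.
\end{proposition}

\begin{proof}
Assuming that one of the conclusions fails, we derive a differential inequality satisfied by every $T_\alpha$ but not by the identity.

\emph{Step 1}. Suppose first that $V$ lacks the positive approximation property. We separate the identity from the convex cone of positive finite rank operators in the strong operator topology. Since the states span $V^*$, we obtain $v_i,\psi_i$ satisfying the hypothesis of Lemma \ref{L:count}, with $\|v_i\|\le1$ and
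\begin{equation}\label{E:neg}
\sum_{i=1}^m\psi_i(v_i)<0.
\end{equation}
Let $V_0,\Psi$ be given by that lemma. If instead all the $T_\alpha$ take values in $\Pro_0(\Omega)$, let $m=1$, $v_1=-u$, $V_0=\R u$, $\Psi=\emptyset$, and let $\psi_1$ be any state. Again (\ref{E:neg}) holds.

As $\dim V\ge2$, there are distinct states $\psi_{m+1},\psi_{m+2}$, and they are linearly independent. So we can choose $q\in J$ and a rational $\gamma\in(0,1/6]$ with $\psi_{m+1}(q)=1-3\gamma$ and $\psi_{m+2}(q)=1+3\gamma$. Continue to a sequence $(\psi_k)_{k\ge1}$ of states, repetitions allowed, that contains $\Psi$. The map
$$\Phi:\Omega\to Q,\qquad\Phi(x)=\big(\psi_k(r_1(x))\big)_k,$$
is monotone, Borel, and continuous on a neighborhood of $J$.

\emph{Step 2}. Let $W=V\times\R^2$ with the maximum norm, let $W_0=V_0\times\R^2$, and identify $V$ with $V\times\{0\}$. Put $\xi_0=(u,0,0)$, $\xi_1=(0,1,0)$ and $\xi_2=(0,0,1)$. Let $W_+$ be the convex cone generated by $\overline\Omega\times\R_+^2$ and $\xi_1+\xi_2-\xi_0$. For $\theta=(x,s_1,s_2)$ in the open unit ball $D$, let $\lambda_x$ be the image of Lebesgue measure on $[0,1]$ under $r\mapsto u+\gamma(x+ru)$, and define $\mu_\theta\in\Pro(J)$ by
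$$5\mu_\theta=\lambda_x+(1-s_1)\delta_{u/2}+(2+s_1-s_2)\delta_q+(1+s_2)\delta_{3u/2}.$$

We check that $\mu_\theta$ is monotone in $\theta$. If $\theta'-\theta\in W_+$, there is $h\ge0$ with $x'\ge x-hu$ and $s_j'\ge s_j+h$ for $j=1,2$. Let $U$ be an open upper set. We may assume that it contains $3u/2$ but not $u/2$, since otherwise it contains or misses all of $J$. The three point masses then contribute at least $h$ to $5(\mu_{\theta'}-\mu_\theta)(U)$. Also $x'+(r+h)u\ge x+ru$, so $\lambda_{x'}(U)\ge\lambda_x(U)-h$. Hence $\mu_\theta\le\mu_{\theta'}$.

\emph{Step 3}. On $Q$ put $S=y_1+\dots+y_m$ and $G=3m$, so that $0\le S\le G$. Let $\chi_1=\chi_{1-3\gamma,1-2\gamma}(y_{m+1})$ and $\chi_2=\chi_{1+2\gamma,1+3\gamma}(y_{m+2})$, and define members of $\HH$ by
$$f_0=\chi_2S-(1-\chi_1)(G-S),\quad f_1=\chi_1S,\quad f_2=-(1-\chi_2)(G-S).$$
These functions are monotone, and so are
\begin{align*}
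f_0+f_1-S&=\chi_2S-(1-\chi_1)G,\\
f_0+f_2-S&=-(1-\chi_1)(G-S)-(1-\chi_2)G.
\end{align*}
For a bilinear form $B$ on $W_0\times\HH$ let
$$\Lambda(B)=\sum_{i=1}^mB(v_i,y_i)+\sum_{j=0}^2B(\xi_j,f_j).$$

We claim that $\Lambda(B)\ge0$ if $B(\xi,f)=n(\xi)\eta(f)$ as in Lemma \ref{L:diff}(a). Since $0\le n(\xi_0)\le n(\xi_1)+n(\xi_2)$, we can write $n(\xi_0)=a_1+a_2$ with $0\le a_j\le n(\xi_j)$. Then
$$\sum_{j=0}^2n(\xi_j)\eta(f_j)\ge a_1\eta(f_0+f_1)+a_2\eta(f_0+f_2)\ge n(\xi_0)\eta(S).$$
On the other hand $v_i\ge-u$ gives $\sum_in(v_i)\eta(y_i)\ge-n(\xi_0)\eta(S)$. The claim follows.

\emph{Step 4}. Fix the basis $(z_k)$ and the cube $X$ of Section \ref{S:diff}. Fix also $\varphi\ge0$ with $\int\varphi\,dt=1$ that is a test function for all the $v_i$ and $\xi_j$. None of the choices so far depends on $\alpha$.

Apply Lemma \ref{L:diff} to $\nu^\alpha_\theta=\Phi_*(T_\alpha\mu_\theta)$. We show that $\Lambda(B_t)\ge0$ for $\omega$-almost every $t$. Step 3 covers case (a), and also each term $n_{b,k}(\xi)\partial_kf(b)$ in case (b). The remaining terms in case (b) contribute
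$$\sum_{i=1}^m\sum_{b\in P}\ell_b(v_i)\,b_i+\sum_{j=0}^2\sum_{b\in P}\ell_b(\xi_j)f_j(b).$$
If the $T_\alpha$ take values in $\Pro_0(\Omega)$, then $\ell=0$. In the other case the second sum is nonnegative because $\ell$ is a flow and the $f_j$ are monotone. For the first sum, write each $b\in P$ as $(\psi_k(\tilde b))_k$ with $\tilde b\in V$. Since $P$ carries the order of $Q$, the map $b\mapsto\psi(\tilde b)$ is monotone for all $\psi\in\Psi$. So the first sum is nonnegative by Lemma \ref{L:count}. From (\ref{E:parts}) we now obtain
\begin{equation}\label{E:ineq}
-\int_X\Big(\sum_{i=1}^m\nu_t^\alpha(y_i)\,\partial_{v_i}\varphi+\sum_{j=0}^2\nu_t^\alpha(f_j)\,\partial_{\xi_j}\varphi\Big)dt\ge0.
\end{equation}

\emph{Step 5}. For monotone $f\in\HH$ the monotone functions $\theta\mapsto\nu^\alpha_\theta(f)$ converge pointwise to the continuous function $H_f(\theta)=\mu_\theta(f\circ\Phi)$. Each $\theta$ has a neighborhood lying between $\theta-\ve z_1$ and $\theta+\ve z_1$, so the convergence is uniform on compact subsets of $D$. In particular it is uniform on $X$. We pass to the limit in (\ref{E:ineq}) and integrate by parts, obtaining
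$$\int_X\varphi\Big(\sum_{i=1}^m\partial_{v_i}H_{y_i}+\sum_{j=0}^2\partial_{\xi_j}H_{f_j}\Big)dt\ge0.$$
Here $\partial_{v_i}H_{y_i}=\gamma\psi_i(v_i)/5$. Furthermore $f_0\circ\Phi$ vanishes on the support of every $\lambda_x$, while $f_1\circ\Phi$ vanishes at $u/2$ and $q$, and $f_2\circ\Phi$ vanishes at $q$ and $3u/2$. Thus $\partial_{\xi_j}H_{f_j}=0$ for $j=0,1,2$. This contradicts (\ref{E:neg}).
\end{proof}

The preceding results combine to give our main theorem.

\begin{theorem}\label{T:main}
Let $\Omega$ be an open normal cone in a Banach space $V$, with the Thompson metric, and let $1\le p<\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] There is a net of monotone maps $T_\alpha:\Pro^p(\Omega)\to\Pro_f(\Omega)$ such that $d_p^W(T_\alpha\mu,\mu)\to0$ for every $\mu$.
\item[(2)] There is such a net in which each $T_\alpha$ is affine and maps into $\Pro(F_\alpha)$ for a finite set $F_\alpha\subseteq\Omega$.
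\item[(3)] $V$ has the positive approximation property.
\end{itemize}
If $V$ is separable, the nets may be taken to be sequences. A net as in {\rm(1)} with values in $\Pro_0(\Omega)$ exists if and only if $\dim V=1$.
\end{theorem}

\begin{proof}
The implication ($2\Rightarrow1$) is trivial. So is ($1\Rightarrow3$) if $\dim V=1$, and otherwise it follows from Proposition \ref{P:obstruct}.

($3\Rightarrow2$) Index the net by pairs $\alpha=(K,n)$ with $K\subseteq\Omega$ compact and $n\ge1$. Choose a positive finite rank operator $L$ with $Lx\in\Omega$ and $d(Lx,x)\le1/n$ for $x\in K\cup\{u\}$. Choose $R$ with $K\subseteq[e^{-R}u,e^Ru]$. Let $\kappa$ be given by Lemma \ref{L:round} with $\ve=1/n$, and put $T_\alpha\mu=\int\kappa(x)\,d\mu(x)$. This map is affine, and it is monotone by Remark \ref{R:coupling}.

For $y\in\supp\kappa(x)$ we have $d(x,y)\le2/n$ if $x\in K$. For all $x$ we have $d(x,y)\le2d(x,u)+2$, since $L$ is nonexpansive for the Thompson metric. Hence
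$$d_p^W(\mu,T_\alpha\mu)^p\le(2/n)^p+\int_{\Omega\setminus K}\big(2d(x,u)+2\big)^p\,d\mu(x),$$
which tends to $0$ by tightness. If $V$ is separable, we use a sequence $L_n$ converging pointwise to the identity, with $d(L_nu,u)\le1$, $R=n$ and $\ve=1/n$, and apply dominated convergence.

Finally, Proposition \ref{P:obstruct} excludes values in $\Pro_0(\Omega)$ when $\dim V\ge2$. If $\dim V=1$, the logarithm identifies $\Omega$ with $\R$. Let the atoms of $T_n\mu\in\Pro_{0,n}(\R)$ be the averages of the quantile function of $\mu$ over the intervals $[\frac{i-1}n,\frac in]$. These are monotone in $\mu$, and the associated step functions converge to the quantile function in $L^p$.
\end{proof}

\begin{example}
Let $\mathbb A$ be a unital $C^*$-algebra and $\Omega=\mathbb A^+$ its cone of positive invertible elements. If $\mathbb A$ is nuclear, its identity is a pointwise limit of completely positive maps that factor through matrix algebras \cite{BO}. So the conditions of Theorem \ref{T:main} hold, in particular for positive definite matrices. By a theorem of A.~Szankowski \cite{Sz}, the identity of $B(\ell^2)$ is not a limit of finite rank operators uniformly on compact sets. By complexification, the conditions fail for $\mathbb A=B(\ell^2)$. On this cone every finite family of measures has an order preserving approximation by Theorem \ref{T:family}, but the space of all measures has none.
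\end{example}

\begin{remark}
If $2\le\dim V<\infty$, the factor $2^k-1$ in Theorem \ref{T:family} cannot be replaced by a constant $C$ independent of $k$. Indeed $J$ is then compact, so there are $\eta_n\to0$ with $e_n(\mu)<\eta_n$ for all $\mu\in\Pro(J)$. The sets $\{\mu'\in\Pro_{0,n}(\Omega):d_p^W(\mu,\mu')\le C\eta_n\}$ are compact, and the order on $\Pro_{0,n}(\Omega)$ is closed. Tychonoff's theorem would give monotone maps $\Pro(J)\to\Pro_{0,n}(\Omega)$ within $C\eta_n$ of the identity, contrary to Proposition \ref{P:obstruct}.
\end{remark}

\section{Means and Barycenters}
We record the consequences for the barycentric maps that motivated \cite{La}, taking $p=1$. A map $\beta:\Pro^1(\Omega)\to\Omega$ is a \emph{contractive barycentric map} if $\beta(\delta_x)=x$ and $d(\beta(\mu),\beta(\nu))\le d_1^W(\mu,\nu)$. Its $n$-mean is $G_n(\mathbf x)=\beta(\frac1n\sum\delta_{x_i})$. The Karcher barycenter of \cite[Section 6]{La} is a monotone example.

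\begin{corollary}
{\rm(i)} Let $\mu\le\nu$ in $\Pro^1(\Omega)$, $n\ge1$ and $\ve>0$. There are $\mathbf x,\mathbf y\in\Omega^n$ with $x_i\le y_i$ for all $i$ such that every contractive barycentric map satisfies
$$d(\beta(\mu),G_n(\mathbf x))+d(\beta(\nu),G_n(\mathbf y))\le2e_n(\mu)+2e_n(\nu)+\ve.$$

{\rm(ii)} If $V$ has the positive approximation property, every monotone contractive barycentric map $\beta$ is a pointwise limit of monotone maps of the form $\mu\mapsto\beta(\sum_{a\in F}w_a(\mu)\delta_a)$. Here $F$ is a finite set independent of $\mu$, and the weights $w_a$ are affine.
\end{corollary}

\begin{proof}
Apply contractivity to the measures given by Theorem \ref{T:pair} for (i), and to those given by Theorem \ref{T:main}(2) for (ii).
\end{proof}

\section{Future Work}
Three quantitative questions are left open. The cones of Proposition \ref{P:sharp} are polyhedral, and we do not know the best constant in Theorem \ref{T:pair} for positive definite matrices. The best constant in Theorem \ref{T:family} is unbounded in $k$ and at most exponential, and its true growth is undetermined. Finally, in finite dimensions one may ask how many atoms a monotone map $T$ must use to reach accuracy $\ve$ on the measures supported in an order interval, and whether order $\ve^{-\dim V}$ suffices, as it does without monotonicity.

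\end{document}
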